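\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newtheorem{Problem}{Problem}
\newtheorem{Maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Val}{\operatorname{Val}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fn}{\mathfrak{n}}

\begin{document}
\title[A transfer theorem for diagonal forms]
{A transfer theorem for diagonal forms along henselian pairs of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
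Let $R$ be a Noetherian henselian local domain with infinite residue field $k$, and let $d\ge2$ be invertible in $k$. We bound the dimension of anisotropic diagonal forms of degree $d$ over function fields over $\Frac(R)$ linearly in terms of the same invariant for function fields over $k$. There is no restriction on the dimension of $R$ or on the transcendence degree, and $k$ need not satisfy any condition on systems of equations. Up to a constant factor, this extends a theorem of Harbater, Hartmann and Krashen from quadratic forms over curves to all degrees and all dimensions. The proof works for henselian pairs and uses neither patching nor resolution of singularities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a field $F$ and an integer $d\ge2$, let $N_d(F)$ be the supremum of all $N$ for which some form $a_1X_1^d+\cdots+a_NX_N^d$ over $F$ has no nontrivial zero. Outside characteristic $2$, the number $N_2(F)$ is the $u$-invariant of $F$. We put
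$$
N_d(F,e):=\sup\big\{N_d(L)~\big|~L/F\text{ is finitely generated and }\trdeg(L/F)\le e\big\}.
$$

Let $K$ be a complete discretely valued field whose residue field $k$ has characteristic different from $2$. Harbater, Hartmann and Krashen \cite{HHK09} bounded $N_2(K,1)$ in terms of $N_2(k,0)$ and $N_2(k,1)$. Their theorem needs no further information about $k$, and it recovers the theorem of Parimala and Suresh on $p$-adic curves \cite{PS10}. The patching method behind it is designed for curves, which leaves the following question.

\begin{question}\label{Q}
Let $K$ be the fraction field of a complete Noetherian local domain with residue field $k$, and let $d$ be invertible in $k$. If $N_d(k,e)$ is finite for all $e$, is $N_d(K,e)$ finite for all $e$?
\end{question}

We answer this affirmatively for every infinite field $k$.

\subsection{Main results on local rings}

Following \cite{BDS} and \cite{LS}, we call $F$ a \textit{Brauer field} if $N_d(F)<\infty$ for all $d$, and a \textit{Birch field} if this holds for all odd $d$. By the theorems of Brauer \cite{Br45} and Birch \cite{Bi57}, every system of forms over a Brauer field has a nontrivial zero once the number of variables is large in terms of the list of degrees. The same holds for forms of odd degree over a Birch field.

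\begin{Maintheorem}\label{Main1}
Let $R$ be a Noetherian henselian local domain of dimension $n\ge1$, with fraction field $K$ and infinite residue field $k$. Then the following assertions hold.
\begin{enumerate}
\item If $d$ is invertible in $k$, then for every $e\ge0$ we have
$$
N_d(K,e)\le(9d^4)^{n+e}\,N_d(k,n+e-1).
$$
\item If $R$ is regular, then $N_d(K,e)\ge d^nN_d(k,e)$.
\item Suppose that $k$ has characteristic $0$ and that all the fields $k(t_1,\ldots,t_e)$ are Brauer (resp.\ Birch) fields. Then so is every finitely generated extension of $K$. The converse holds if $R$ is regular.
\end{enumerate}
\end{Maintheorem}

The second assertion is elementary and is included for comparison. For $n=1$, the first two assertions show that $N_d(K,e)$ and $N_d(k,e)$ agree up to a factor depending only on $d$ and $e$. This holds in mixed as well as in equal characteristic.

Let us recall the closest earlier results besides \cite{HHK09}. Greenberg \cite{Gr66} proved that $k((t))$ is a $C_{i+1}$ field when $k$ is a $C_i$ field. Leep \cite{Le13}, using a theorem of Heath-Brown \cite{HB10}, computed the $u$-invariant of function fields of any dimension over a $p$-adic field. Both reach function fields through the counting argument of Tsen and Lang \cite{La52}, which requires control of systems of arbitrarily many equations over the base field. Question \ref{Q} provides no such control.

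In dimension two, Weierstrass preparation was used by Choi, Dai, Lam and Reznick \cite{CDLR82} to treat $\mathbb{C}((x,y))$, and in \cite{HHK13} for more general fields. The former paper also asks about more variables. Pumpl\"un \cite{Pu} studied diagonal forms of higher degree over $p$-adic curves. Bik, Draisma and Snowden \cite[\S2]{BDS} observe that $k((t))$ is a Brauer field if $k$ is a Brauer field of characteristic $0$. Assertion (3) is a version of this for function fields and for several power series variables.

\subsection{Main results on henselian pairs}

Main Theorem \ref{Main1} is deduced from the next result, in which $R$ need not be local, complete or excellent. Theorem \ref{Transfer} gives a slightly more precise form.

\begin{Maintheorem}\label{Main2}
Let $(R,I)$ be a henselian pair, where $R$ is a Noetherian domain of finite dimension and $I\ne0$. Assume that $R/I$ contains an infinite field in which $d$ is invertible. Let $L$ be a finitely generated extension of $\Frac(R)$ of transcendence degree $e$, and put $\delta:=\dim R+e$. Then
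$$
N_d(L)\le(9d^4)^{\delta}\sup_{\mathfrak p\supset I}N_d\big(\kappa(\mathfrak p),\delta-1\big),
$$
where $\kappa(\mathfrak p)$ is the residue field of the prime ideal $\mathfrak p$.
\end{Maintheorem}

As in \cite{HB10}, the zero is finally obtained by lifting a nonsingular zero of a large auxiliary system. We construct that nonsingular zero by the following steps.
\begin{enumerate}
\item[$\bullet$] We rescale the variables so that, at every valuation, many terms of the form have the same minimal value.
\item[$\bullet$] We combine zeros over the residue fields of the special fiber into vectors that are approximate zeros at all valuations simultaneously.
\item[$\bullet$] We multiply these vectors by forms of high degree. This makes the derivative surjective, and the number of vectors needed depends only on $d$ and $\delta$.
\end{enumerate}

In \S\ref{Notation}, we introduce models and model functions. The three steps above occupy \S\ref{Prelim}, \S\ref{Approx} and \S\ref{Exact}. In \S\ref{App}, we prove Main Theorem \ref{Main1} and apply the results to real power series and to affinoid algebras.

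\textbf{Caution}: The constant $(9d^4)^\delta$ is not expected to be optimal, and we determine no exact value of $N_d$. Moreover, we do not settle the problem, going back to \cite{La52}, of whether $\mathbb{C}((x_1,\ldots,x_n))$ is a $C_n$ field. For non-diagonal forms of degree at least $3$ we obtain only the bounds that follow from the theorems of Brauer and Birch.

\section{Notation and conventions}\label{Notation}

Until the end of \S\ref{Exact}, we fix $R,I,L,d,\delta$ as in Main Theorem \ref{Main2}, together with an infinite field $k\subset R/I$. Note that $\delta\ge1$.

\subsection{Models}
A \textit{model} is an integral projective $R$-scheme $X$ with function field $L$. Its \textit{special fiber} is $Z:=X\otimes_RR/I$. The dimension inequality \cite[Theorem 15.5]{Ma86} gives $\dim X\le\delta$. Since $Z$ is a nonempty proper closed subset of $X$, we have
\begin{equation}\label{dimZ}
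\dim Z\le\delta-1.
\end{equation}
We set
$$
u:=\sup\big\{N_d(\kappa(z))~\big|~z\text{ is a point of the special fiber of a model}\big\}.
$$
By (\ref{dimZ}), $u$ is at most the supremum in Main Theorem \ref{Main2}. We assume that $u<\infty$, as otherwise there is nothing to prove.

\subsection{Valuations and model functions}
Let $\Val$ be the set of valuations $v:L^\times\to\Z$ that are nonnegative on $R$ and positive on $I$, with the convention $v(0)=\infty$. Each $v\in\Val$ has a center on the special fiber of each model. Conversely, each point of such a special fiber is the center of some $v\in\Val$ by \cite[Tag 00PH]{Stacks}.

For a finite nonempty set $S\subset L^\times$, put $v(S):=\min_{f\in S}v(f)$.

\begin{definition}
A \textit{model function} is a function $\Val\to\Z$ of the form $v\mapsto v(S)-v(S')$.
\end{definition}

Model functions are closed under sums, differences, minima and maxima. An example is the strictly positive function $v\mapsto v(I):=\min_{f\in I}v(f)$.

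If $S$ and $S'$ generate invertible subsheaves of $L$ on a model $X$, we say that the invertible subsheaf $(S\mathcal O_X)(S'\mathcal O_X)^{-1}$ \textit{represents} the function. The value at $v$ is then the valuation of a local generator at the center of $v$. After blowing up, any finite set of model functions is represented on a single model.

\section{Preliminary lemmas}\label{Prelim}

\subsection{A simultaneous pigeonhole principle}
At a single valuation, the pigeonhole principle gives many coefficients whose values are congruent modulo $d$, and rescaling makes these values equal. We need to do this at all valuations at once.

\begin{lemma}\label{comb}
Let $E$ be a finite set, and let $r\ge0$ and $c\ge1$ be integers. Let $(\alpha_i)_{i\in J}$ be a finite family in $\Z^E$ with $|J|\ge cd^r$. Then there is a finite nonempty set $P$ of pairs $(i,\beta)$, with $i\in J$ and $\beta\in\alpha_i+d\Z^E$, having the following property. For each $w\in\R_{\ge0}^E$ with at most $r$ nonzero coordinates, the pairs in $P$ that minimize $\langle\beta,w\rangle$ involve at least $c$ distinct indices $i$.
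\end{lemma}

\begin{proof}
We use induction on $r$. If $r=0$ or $E=\emptyset$, then $w=0$ and we take all the pairs $(i,\alpha_i)$.

Otherwise, for each $\rho\in E$ choose $g_\rho\in\Z$ and $J_\rho\subset J$ with $|J_\rho|\ge cd^{r-1}$ such that $\alpha_{i,\rho}\equiv g_\rho\pmod d$ for all $i\in J_\rho$. Delete the $\rho$-th coordinate from the vectors $(\alpha_i)_{i\in J_\rho}$ and apply the induction hypothesis. In each resulting pair, insert $g_\rho-dM$ as the $\rho$-th coordinate, where $M$ is an integer to be chosen. Call the set so obtained $P_\rho$, and put $P:=\bigcup_\rho P_\rho$.

There is a constant $C$, independent of $M$, such that
$$
\big|\langle\beta,w\rangle+dMw_\rho\big|\le C\qquad\text{for all }\rho\in E,~(i,\beta)\in P_\rho,~w\in[0,1]^E.
$$
Choose $M$ with $dM>2C$. The case $w=0$ is clear, so we may assume that the largest coordinate of $w$ is $w_{\rho_0}=1$. Pairs in $P_{\rho_0}$ have value at most $C-dM<-C$, whereas pairs in a set $P_\rho$ with $w_\rho=0$ have value at least $-C$. Hence the minimum over $P$ is attained in some $P_\rho$ with $w_\rho>0$.

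All pairs in this $P_\rho$ have the same $\rho$-th coordinate, and $w$ has at most $r-1$ other nonzero coordinates. By the induction hypothesis, the minimum over $P_\rho$ is attained at $c$ or more distinct indices.
\end{proof}

The polyhedral part of the next proof is a weak form of the theorem of Bieri and Groves \cite{BG84}. The fan is chosen as in the theory of tropical compactifications \cite{Te07}.

\begin{proposition}\label{ties}
Let $c\ge1$, and let $\phi_1,\ldots,\phi_N$ be model functions with $N\ge cd^\delta$. Then there are model functions $\psi_1,\ldots,\psi_N$ such that, at every $v\in\Val$, the minimum of the numbers $\phi_i(v)+d\psi_i(v)$ is attained at least $c$ times.
\end{proposition}

\begin{proof}
Let $f_1,\ldots,f_m\in L^\times$ be the elements that occur in chosen presentations of the $\phi_i$, and put $\tau(v):=(v(f_1),\ldots,v(f_m))$. Then $\phi_i=\widehat\phi_i\circ\tau$, where $\widehat\phi_i:\R^m\to\R$ is a difference of two minima of coordinate functions.

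We first show that $\tau(\Val)$ lies in a finite union of rational subspaces of dimension at most $\delta$. Let $\nu$ be any valuation of $L$, of arbitrary rank, that is nonnegative on $R$. By Abhyankar's inequalities \cite{Ab56}, its rational rank is at most $\delta$. So the lattice
$$
\Lambda_\nu:=\{\mu\in\Z^m~|~\nu(f_1^{\mu_1}\cdots f_m^{\mu_m})=0\}
$$
has rank at least $m-\delta$. The set of $\nu'$ with $\Lambda_\nu\subset\Lambda_{\nu'}$ is an open neighborhood of $\nu$ in the Zariski--Riemann space of $L$ over $R$. This space is quasi-compact \cite[Theorem 10.5]{Ma86}. Hence finitely many of the subspaces $\Lambda_\nu^\perp\subset\R^m$ cover $\tau(\Val)$.

Consider the complete fan cut out by the hyperplanes $y_l=0$ and $y_l=y_{l'}$, together with finitely many rational hyperplanes defining these subspaces. It is projective, so it has a smooth projective refinement $\Delta$ by \cite[Theorem 11.1.9]{CLS11}. Let $E$ be the set of primitive generators of the rays of $\Delta$. For $\rho\in E$, let $\widehat w_\rho$ be the function that is linear on each cone, equals $1$ at $\rho$, and vanishes at the other elements of $E$.

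As $\Delta$ is smooth, the linear pieces of $\widehat w_\rho$ have integer coefficients. As $\Delta$ is projective, $\widehat w_\rho$ is a difference of two concave functions of this kind, and each of them is a minimum of integral linear forms. Therefore $w_\rho:=\widehat w_\rho\circ\tau$ is a nonnegative model function. Each $\widehat\phi_i$ is linear on the cones of $\Delta$, so
$$
\phi_i=\sum_{\rho\in E}\alpha_{i,\rho}w_\rho\qquad\text{with}\quad\alpha_{i,\rho}:=\widehat\phi_i(\rho)\in\Z.
$$
Each $\tau(v)$ lies in a cone of dimension at most $\delta$. Thus $w(v):=(w_\rho(v))_\rho$ has at most $\delta$ nonzero coordinates.

Let $P$ be given by Lemma \ref{comb} with $r=\delta$, and put $\Phi:=\min_{(i,\beta)\in P}\langle\beta,w\rangle$. If $i$ occurs in $P$, set
$$
\psi_i:=\min_{\beta:\,(i,\beta)\in P}\Big\langle\frac{\beta-\alpha_i}{d},w\Big\rangle.
$$
Otherwise set $\psi_i:=\max(0,\Phi-\phi_i)$. Then $\phi_i+d\psi_i\ge\Phi$ for all $i$, and at each $v$ equality holds for at least $c$ indices.
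\end{proof}

\subsection{Replacing model functions by scalars}

\begin{lemma}\label{scalars}
Let $c\ge1$, and let $\phi_i,\psi_i$ $(1\le i\le N)$ be model functions. Suppose that at every $v\in\Val$ the set $\Sigma(v)$ of indices minimizing $\phi_i(v)+d\psi_i(v)$ has at least $c+\delta-1$ elements. Then there are $\sigma_1,\ldots,\sigma_N\in L^\times$ such that, at every $v$, the indices minimizing $\phi_i(v)+d\,v(\sigma_i)$ form a subset of $\Sigma(v)$ with at least $c$ elements.
\end{lemma}

\begin{proof}
Let $\mathcal W_i$ represent $\psi_i$ on a model $X$ with special fiber $Z$. Choose an ample invertible subsheaf $\mathcal A\subset L$ such that every $\mathcal W_i\mathcal A$ is globally generated. For $z\in Z$, the sections vanishing at $z$ give a proper $k$-subspace of $H^0(X,\mathcal W_i\mathcal A)\otimes_RR/I$. Since $k$ is infinite, some section is nonzero at all points of any given finite subset of $Z$.

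Choose $\sigma_i\in H^0(X,\mathcal W_i\mathcal A)$ successively, so that $\sigma_i$ is nonzero at the generic points of $Z\cap\bigcap_{j\in J}V(\sigma_j)$ for every $J\subset\{1,\ldots,i-1\}$. By (\ref{dimZ}), no $\delta$ of these sections have a common zero on $Z$.

Let $\chi(v)$ be the valuation of a local generator of $\mathcal A$ at the center of $v$. Then $v(\sigma_i)\ge\psi_i(v)+\chi(v)$, and the inequality is strict for at most $\delta-1$ indices. The new minimizers are exactly the elements of $\Sigma(v)$ for which equality holds.
\end{proof}

\section{Construction of approximate zeros}\label{Approx}

Fix a form $f=\sum_{i=1}^Na_iX_i^d$ with $a_i\in L^\times$. The \textit{support} of a vector $x\in L^N$ is the set of $i$ with $x_i\ne0$.

\begin{definition}
For a nonzero vector $x\in L^N$, let $\|x\|$ be the model function $v\mapsto\min_iv(a_ix_i^d)$. We say that $x$ is an \textit{approximate zero at $v$} if $v(f(x))>\|x\|(v)$.
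\end{definition}

This condition is unchanged when $x$ is multiplied by an element of $L^\times$.

\begin{proposition}\label{glue}
Suppose that $N\ge\delta(u+\delta)d^{2\delta}$. Then there are nonzero vectors $x_1,\ldots,x_s\in L^N$ with pairwise disjoint supports, and model functions $\psi_1,\ldots,\psi_s$, with the following property. For every $v\in\Val$ and every $j$ minimizing $\|x_j\|(v)+d\psi_j(v)$, the vector $x_j$ is an approximate zero at $v$.
\end{proposition}

\begin{proof}
\textit{Step 1: choice of a model.} Put $s:=\delta d^\delta$, and choose disjoint sets of indices $J_1,\ldots,J_s$, each of size $(u+\delta)d^\delta$. The statement is unaffected by multiplying the $a_i$ by nonzero $d$-th powers. By Proposition \ref{ties} and Lemma \ref{scalars}, applied to each $J_j$, we may therefore assume that the minimum
$$
\phi_j(v):=\min_{i\in J_j}v(a_i)
$$
is always attained at least $u+1$ times. Another application of Proposition \ref{ties} gives model functions $\psi'_j$ such that $\Phi:=\min_j(\phi_j+d\psi'_j)$ is always attained at least $\delta$ times.

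Choose a model $X$ on which each $\psi'_j$ is represented by a sheaf $\mathcal W_j$, and on which
$$
\mathcal V_j:=\sum_{i\in J_j}a_i\mathcal O_X\qquad\text{and}\qquad\mathcal V:=\sum_j\mathcal V_j\mathcal W_j^d
$$
are invertible. Let $U_j$ be the open subset of the special fiber $Z$ where $\mathcal V_j\mathcal W_j^d=\mathcal V$. If $v$ has center $z$, an element of $\mathcal O_{X,z}$ is a unit exactly when its value is $0$. So $z\in U_j$ if and only if $\phi_j(v)+d\psi'_j(v)=\Phi(v)$. It follows that each $z\in Z$ lies in at least $\delta$ of the $U_j$. In the same way, for each $j$, at least $u+1$ of the $a_i$ with $i\in J_j$ generate $\mathcal V_j$ at $z$.

\textit{Step 2: choice of the vectors.} We construct $x_j$, supported in $J_j$, together with closed sets $Z=Z_0\supset Z_1\supset\cdots\supset Z_s$. If $Z_{j-1}\cap U_j$ is empty, take any nonzero $x_j$ supported in $J_j$ and put $Z_j:=Z_{j-1}$.

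Otherwise, let $B$ be the semilocal ring of $X$ at the generic points of $Z_{j-1}\cap U_j$. It exists because $X$ is projective over $R$, and its maximal ideals correspond to these generic points. Let $g$ generate $\mathcal V_j$ over $B$. At each generic point $\eta$, at least $u+1$ of the elements $a_i/g$ with $i\in J_j$ are units. The diagonal form with these unit coefficients has a nontrivial zero over $\kappa(\eta)$, by the definition of $u$. Extend these zeros by $0$ in the other coordinates, and lift them simultaneously to $x_j\in B^{J_j}$ by the Chinese remainder theorem.

There is an open set $W\subset X$, containing all the points $\eta$, on which $g$ generates $\mathcal V_j$, the $x_{j,i}$ are regular, and the functions $a_ix_{j,i}^d/g$ generate the unit ideal. The regular function $f(x_j)/g$ vanishes at each $\eta$, hence at every point of $Z_{j-1}\cap U_j\cap W$. Put $Z_j:=Z_{j-1}\setminus(U_j\cap W)$. If the center of $v$ lies in $Z_{j-1}\setminus Z_j$, then
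\begin{equation}\label{good}
\|x_j\|(v)+d\psi'_j(v)=\Phi(v)\quad\text{and $x_j$ is an approximate zero at $v$.}
\end{equation}

We claim that $Z_s$ is empty. Suppose that $z\in Z_s$. If $z\in U_j$, every generic point of $Z_{j-1}$ specializing to $z$ lies in $U_j$, and so does not belong to $Z_j$. Hence $\dim\mathcal O_{Z_j,z}<\dim\mathcal O_{Z_{j-1},z}$. This happens for at least $\delta$ values of $j$, contradicting (\ref{dimZ}). Thus, for each $v\in\Val$, some $j$ satisfies (\ref{good}).

\textit{Step 3: choice of the weights.} Define model functions by
$$
\theta_j:=\|x_j\|+d\psi'_j-\Phi,\qquad
\epsilon_j(v):=\min\big(v(f(x_j))-\|x_j\|(v),\ v(I)\big).
$$
When $f(x_j)=0$, the second formula means $\epsilon_j(v)=v(I)$. We have $\epsilon_j\ge0$, and $\epsilon_j(v)>0$ exactly when $x_j$ is an approximate zero at $v$. Put $\psi_j:=\psi'_j+\max(0,-\theta_j)-\epsilon_j$. Then
$$
\|x_j\|+d\psi_j-\Phi=\theta_j+d\max(0,-\theta_j)-d\epsilon_j.
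$$
At a given $v$, the right side is nonnegative if $x_j$ is not an approximate zero, and it is negative for an index satisfying (\ref{good}). This proves the proposition.
\end{proof}

\begin{corollary}\label{many}
Let $c\ge1$ and suppose that $N\ge(c+\delta-1)\delta(u+\delta)d^{3\delta}$. Then there are nonzero vectors $x_1,\ldots,x_s\in L^N$ with pairwise disjoint supports such that, at every $v\in\Val$, the minimum of the $\|x_j\|(v)$ is attained at least $c$ times, and only by approximate zeros at $v$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{glue} to $(c+\delta-1)d^\delta$ disjoint sets of variables. This gives families $(x_{mj},\psi_{mj})_j$, indexed by $m$. Apply Proposition \ref{ties} to the functions $\min_j(\|x_{mj}\|+d\psi_{mj})$. We obtain model functions $\chi_m$ such that the minimum of
$$
\|x_{mj}\|+d(\psi_{mj}+\chi_m)
$$
over all pairs $(m,j)$ is always attained at least $c+\delta-1$ times. A minimizing pair also minimizes within its own family, so it gives an approximate zero. Now take scalars $\sigma_{mj}$ as in Lemma \ref{scalars}. The vectors $\sigma_{mj}x_{mj}$ have the required property.
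\end{proof}

\section{The transfer theorem}\label{Exact}

\subsection{Surjectivity in high degree}
We put
$$
S:=k[z_1,\ldots,z_\delta],\qquad h:=(d-1)\delta,\qquad c:=\dim_kS_h=\binom{d\delta-1}{\delta-1}.
$$

\begin{lemma}\label{forms}
For every $s\ge c$ there are $P_1,\ldots,P_s\in S_h$ such that
$$
\sum_{j\in J}P_j^{d-1}S_{h-\delta}=S_{dh-\delta}
$$
for every subset $J\subset\{1,\ldots,s\}$ with $c$ elements.
\end{lemma}

\begin{proof}
For fixed $J$ this is a Zariski open condition on $(P_j)_j$. Since $k$ is infinite, it suffices to exhibit one $c$-tuple that satisfies it. We take all monomials of degree $h$. If $z^\mu$ has degree $dh-\delta=(d-1)h+(d-2)\delta$, then
$$
\sum_{l=1}^\delta\Big\lfloor\frac{\mu_l}{d-1}\Big\rfloor\ge\frac{|\mu|-(d-2)\delta}{d-1}=h.
$$
So $z^\mu$ is divisible by the $(d-1)$-th power of a monomial of degree $h$.
\end{proof}

Let $F$ be a graded algebra over $F_0=R/I$, generated by finitely many elements $b_i\in F_1$. Suppose that their indices are partitioned into blocks $J_1,\ldots,J_s$, and write $j(i)$ for the block containing $i$. We consider the following conditions.
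\begin{enumerate}
\item[(a)] $\Proj F$ is nonempty and has dimension at most $\delta-1$.
\item[(b)] At each point of $\Proj F$, at least $c$ blocks contain an $i$ such that $b_i$ does not vanish.
\item[(c)] For each $j$, the element $\sum_{i\in J_j}b_i$ is nilpotent.
\end{enumerate}
Under (a), we can choose $k$-linear combinations $\zeta_1,\ldots,\zeta_\delta$ of the $b_i$ without a common zero on $\Proj F$. Then $F$ is finite over $F_0[\zeta_1,\ldots,\zeta_\delta]$. For $Q\in S$ we write $Q(\zeta^T):=Q(\zeta_1^T,\ldots,\zeta_\delta^T)$. Let the $P_j$ be as in Lemma \ref{forms}.

\begin{lemma}\label{surj}
Assume \textup{(a)} and \textup{(b)}, and let $M$ be a finitely generated graded $F$-module. Then for all sufficiently large $T$ we have
$$
M_{dhT+1}=\sum_ib_i\,P_{j(i)}(\zeta^T)^{d-1}M_{hT}.
$$
\end{lemma}

\begin{proof}
Consider the map of graded $F$-modules
$$
\Psi:\bigoplus_iF(-1)\otimes_kS_{h-\delta}\longrightarrow F\otimes_kS_{dh-\delta}
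$$
whose $i$-th component is multiplication by $b_i\otimes P_{j(i)}^{d-1}$. The grading is taken from $F$ alone. By (b) and Lemma \ref{forms}, $\Psi$ is surjective at every point of $\Proj F$. Hence $\Psi\otimes_FM$ is surjective in all large degrees, and in particular in degree $\delta T+1$ for large $T$. Substituting $z_l=\zeta_l^T$, we find that the right side of the asserted equality contains $Q(\zeta^T)M_{\delta T+1}$ for every $Q\in S_{dh-\delta}$.

It remains to see that these submodules span $M_{dhT+1}$. For large $T$, the module $M$ is generated over $F_0[\zeta_1,\ldots,\zeta_\delta]$ in degrees at most $T$. A monomial of degree at least $\delta T$ in the $\zeta_l$ is divisible by some $\zeta_l^T$. Therefore $M_r=\sum_l\zeta_l^TM_{r-T}$ whenever $r\ge(\delta+1)T$. We conclude by applying this with $r=qT+1$ for $q=\delta+1,\ldots,dh$.
\end{proof}

\begin{proposition}\label{fiber}
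Assume \textup{(a)}, \textup{(b)} and \textup{(c)}. Then there are $t\ge1$ and elements $y_i\in F_t$, not all zero, such that
$$
\sum_ib_iy_i^d=0\qquad\text{and}\qquad\sum_ib_iy_i^{d-1}F_t=F_{dt+1}.
$$
\end{proposition}

\begin{proof}
The nilradical $\fn$ of $F$ is a nilpotent homogeneous ideal. Choose $T$ such that Lemma \ref{surj} holds for all the modules $\fn^l$ with $l\ge0$. Put $t:=hT$ and $y_i^0:=P_{j(i)}(\zeta^T)$. For tuples $y,w$ of elements of $F_t$, write
$$
G(y):=\sum_ib_iy_i^d,\qquad D_y(w):=d\sum_ib_iy_i^{d-1}w_i.
$$
Suppose that $y\equiv y^0\pmod\fn$. Since $d$ is invertible, Lemma \ref{surj} shows that $D_y$ induces a surjection
\begin{equation}\label{graded}
\bigoplus_i(\fn^l/\fn^{l+1})_t\longrightarrow(\fn^l/\fn^{l+1})_{dt+1}
\end{equation}
for each $l\ge0$. In particular, $D_y$ maps onto $F_{dt+1}$.

By (c), the element $G(y^0)=\sum_j\big(\sum_{i\in J_j}b_i\big)P_j(\zeta^T)^d$ lies in $\fn$. Suppose that $y\equiv y^0\pmod\fn$ and $G(y)\in\fn^l$ with $l\ge1$. By (\ref{graded}) there is a tuple $w$ with entries in $(\fn^l)_t$ such that $G(y)+D_y(w)\in\fn^{l+1}$. Then $G(y+w)\in\fn^{l+1}$. After finitely many steps we reach $G(y)=0$.

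Finally, $F_{dt+1}\ne0$ by (a). Since $D_y$ is surjective and $d\ge2$, the tuple $y$ is nonzero.
\end{proof}

\subsection{Lifting the zero}

\begin{theorem}\label{Transfer}
With the notation of \S\ref{Notation}, we have $N_d(L)\le(9d^4)^\delta u$.
\end{theorem}

\begin{proof}
We have $c+\delta-1\le dc=\binom{d\delta}{\delta}\le(3d)^\delta$ and $\delta(u+\delta)\le\delta(\delta+1)u\le3^\delta u$. So it is enough to find a nontrivial zero of $f=\sum_{i=1}^Na_iX_i^d$, with $a_i\in L^\times$, when
$$
N\ge(c+\delta-1)\delta(u+\delta)d^{3\delta}.
$$

Take $x_1,\ldots,x_s$ as in Corollary \ref{many}. Let $J_j$ be the support of $x_j$, and put $b_i:=a_ix_{j,i}^d\in L^\times$ for $i\in J_j$. It suffices to find a nontrivial zero of $G:=\sum_ib_iY_i^d$.

Let $A_t\subset L$ be the $R$-module spanned by the monomials of degree $t$ in the $b_i$. Put $A:=\bigoplus_{t\ge0}A_t$ and $F:=A/IA$. We check (a), (b) and (c) for the images of the $b_i$ in $F_1$.

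The scheme $\Proj A$ is the closure of the $L$-point $(b_i)_i$ in a projective space over $R$. It is the image of any model on which the $b_i$ generate an invertible sheaf. So $\Proj F$ is the image of the special fiber of this model under a proper morphism. This proves (a), and shows that every point $z\in\Proj F$ is the center of some $v\in\Val$.

An element $b\in A_1$ vanishes at $z$ if and only if $v(b)$ exceeds
$$
\min_iv(b_i)=\min_j\|x_j\|(v).
$$
At least $c$ indices $j$ attain this minimum, which gives (b). The sum $\sum_{i\in J_j}b_i=f(x_j)$ has value larger than the minimum for every $j$. Indeed, this is clear if $j$ does not attain the minimum, and otherwise it holds because $x_j$ is an approximate zero at $v$. So the image of this sum in $F_1$ vanishes at all points of $\Proj F$, which gives (c).

Take the tuple provided by Proposition \ref{fiber}, and lift it to a tuple $y$ of elements of $A_t$. Then $G(y)\in IA_{dt+1}$. By Nakayama's lemma, the map
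$$
D_y:\bigoplus_iA_t\longrightarrow A_{dt+1},\qquad w\longmapsto d\sum_ib_iy_i^{d-1}w_i
$$
is surjective. Choose generators $q_1,\ldots,q_r$ of the $R$-module $A_{dt+1}$, and tuples $w^{(l)}$ with $D_y(w^{(l)})=q_l$. Expanding in indeterminates $\tau_1,\ldots,\tau_r$, we can write
$$
G\Big(y+\sum_l\tau_lw^{(l)}\Big)=\sum_l\big(e_l+\tau_l+H_l(\tau)\big)q_l,
$$
where $e_l\in I$ and $H_l\in R[\tau_1,\ldots,\tau_r]$ has no terms of degree less than $2$.

Modulo $I$, the system $e_l+\tau_l+H_l(\tau)=0$ $(1\le l\le r)$ has the solution $\tau=0$, at which its Jacobian matrix is the identity. Since $(R,I)$ is henselian, it has a solution with all $\tau_l\in I$ by \cite[Tag 09XI]{Stacks}. The corresponding tuple $y+\sum_l\tau_lw^{(l)}$ is a zero of $G$ with entries in $A_t\subset L$. It is nonzero, because its image in $\bigoplus_iF_t$ is nonzero.
\end{proof}

Main Theorem \ref{Main2} follows, in view of the bound on $u$ noted in \S\ref{Notation}.

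\section{Applications of the transfer theorem}\label{App}

\subsection{Function fields over henselian local domains}
We recall a standard lower bound.

\begin{lemma}\label{lower}
Let $L$ be a valued field with value group $\Z^n$ and residue field $\kappa$. Then $N_d(L)\ge d^nN_d(\kappa)$.
\end{lemma}

\begin{proof}
Lift an anisotropic diagonal form over $\kappa$ to a diagonal form $f$ over the valuation ring. For $x\ne0$, the element $f(x)$ is nonzero and its value lies in $d\Z^n$. Choose elements $\pi_\gamma\in L^\times$ whose values represent $\Z^n/d\Z^n$. The nonzero terms of $\sum_\gamma\pi_\gamma f(x_\gamma)$ have distinct values, so this form is anisotropic.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{Main1}]
(1): Apply Main Theorem \ref{Main2} with $I$ equal to the maximal ideal.

(2): A regular system of parameters defines a valuation of $K$ with value group $\Z^n$ and residue field $k$. Let $\kappa/k$ be finitely generated. By taking Gauss extensions and lifting minimal polynomials, we obtain a finitely generated valued extension $L/K$ with value group $\Z^n$, residue field $\kappa$, and $\trdeg(L/K)=\trdeg(\kappa/k)$. Now apply Lemma \ref{lower}.

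(3): In characteristic $0$, a finitely generated extension of $k$ of transcendence degree $r$ is the function field of a hypersurface in $\mathbb A^{r+1}_k$. It is thus the residue field of a discrete valuation of $k(t_1,\ldots,t_{r+1})$. By Lemma \ref{lower}, the hypothesis implies that $N_d(k,r)$ is finite for all $r$ and all (resp.\ all odd) $d$. So the first claim follows from (1). For the converse, apply Lemma \ref{lower} to the Gauss extension to $K(t_1,\ldots,t_e)$ of the valuation used in (2).
\end{proof}

The next result concerns fields that satisfy no condition $C_i$.

\begin{corollary}
Let $L$ be finitely generated over the fraction field of the ring of formal, or of convergent, real power series in $n\ge1$ variables. Then $L$ is a Birch field. Consequently, any system of forms of given odd degrees over $L$ in sufficiently many variables has a nontrivial zero.
\end{corollary}

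\begin{proof}
Both rings are Noetherian henselian local domains with residue field $\R$. The fields $\R(t_1,\ldots,t_e)$ are Birch fields by \cite[\S6]{LS}. Apply Main Theorem \ref{Main1} (3) and then Birch's theorem \cite{Bi57}.
\end{proof}

\subsection{Affinoid algebras}
Here we use a henselian pair that is not local.

\begin{corollary}
Let $K$ be a complete discretely valued field with infinite residue field $k$, and let $d$ be invertible in $k$. If $\mathcal B$ is a $K$-affinoid domain of dimension $e$, then
$$
N_d(\Frac(\mathcal B))\le(9d^4)^{e+1}N_d(k,e).
$$
\end{corollary}

\begin{proof}
Let $\pi$ be a uniformizer of the valuation ring $\mathcal O_K$. Present $\mathcal B$ as a quotient of a Tate algebra, and let $R$ be the image of $\mathcal O_K\langle T_1,\ldots,T_m\rangle$. Then $R$ is a $\pi$-adically complete Noetherian domain of dimension $e+1$, and $R/\pi R$ is of finite type over $k$. For the pair $(R,\pi R)$ and $L=\Frac(R)$, the special fiber of any model is of finite type over $k$ and has dimension at most $e$. Hence $u\le N_d(k,e)$, and Theorem \ref{Transfer} applies.
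\end{proof}

If $k$ is a $C_i$ field, the bound in Main Theorem \ref{Main1} (1) is polynomial in $d$. Our proof uses the diagonal shape twice: vectors with disjoint supports do not interact, and every approximate zero has a nonvanishing derivative on the special fiber. We have no substitute for the second property when the form is singular, so the following question remains.

\begin{Problem}
Given $n\ge3$, is $\mathbb C((x_1,\ldots,x_n))$ a $C_i$ field for some $i$?
\end{Problem}

\begin{thebibliography}{CDLR82}

\bibitem[Ab56]{Ab56} S. Abhyankar, \emph{On the valuations centered in a local domain}, Amer. J. Math. \textbf{78} (1956), 321--348.

\bibitem[BG84]{BG84} R. Bieri and J. R. J. Groves, \emph{The geometry of the set of characters induced by valuations}, J. Reine Angew. Math. \textbf{347} (1984), 168--195.

\bibitem[BDS]{BDS} A. Bik, J. Draisma and A. Snowden, \emph{Two improvements in Brauer's theorem on forms}, arXiv:2401.02067.

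\bibitem[Bi57]{Bi57} B. J. Birch, \emph{Homogeneous forms of odd degree in a large number of variables}, Mathematika \textbf{4} (1957), 102--105.

\bibitem[Br45]{Br45} R. Brauer, \emph{A note on systems of homogeneous algebraic equations}, Bull. Amer. Math. Soc. \textbf{51} (1945), 749--755.

\bibitem[CDLR82]{CDLR82} M. D. Choi, Z. D. Dai, T. Y. Lam and B. Reznick, \emph{The Pythagoras number of some affine algebras and local algebras}, J. Reine Angew. Math. \textbf{336} (1982), 45--82.

\bibitem[CLS11]{CLS11} D. Cox, J. Little and H. Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics \textbf{124}, Amer. Math. Soc., 2011.

\bibitem[Gr66]{Gr66} M. J. Greenberg, \emph{Rational points in Henselian discrete valuation rings}, Publ. Math. IH\'ES \textbf{31} (1966), 59--64.

\bibitem[HHK09]{HHK09} D. Harbater, J. Hartmann and D. Krashen, \emph{Applications of patching to quadratic forms and central simple algebras}, Invent. Math. \textbf{178} (2009), 231--263.

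\bibitem[HHK13]{HHK13} D. Harbater, J. Hartmann and D. Krashen, \emph{Weierstrass preparation and algebraic invariants}, Math. Ann. \textbf{356} (2013), 1405--1424.

\bibitem[HB10]{HB10} D. R. Heath-Brown, \emph{Zeros of systems of $p$-adic quadratic forms}, Compos. Math. \textbf{146} (2010), 271--287.

\bibitem[LS]{LS} A. Lampert and A. Snowden, \emph{Two improvements in Birch's theorem on forms}, arXiv:2406.18498.

\bibitem[La52]{La52} S. Lang, \emph{On quasi algebraic closure}, Ann. of Math. \textbf{55} (1952), 373--390.

\bibitem[Le13]{Le13} D. B. Leep, \emph{The $u$-invariant of $p$-adic function fields}, J. Reine Angew. Math. \textbf{679} (2013), 65--73.

\bibitem[Ma86]{Ma86} H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[PS10]{PS10} R. Parimala and V. Suresh, \emph{The $u$-invariant of the function fields of $p$-adic curves}, Ann. of Math. \textbf{172} (2010), 1391--1405.

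\bibitem[Pu]{Pu} S. Pumpl\"un, \emph{Diagonal forms of higher degree over function fields of $p$-adic curves}, arXiv:1705.08159.

\bibitem[Stacks]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \texttt{https://stacks.math.columbia.edu}.

\bibitem[Te07]{Te07} J. Tevelev, \emph{Compactifications of subvarieties of tori}, Amer. J. Math. \textbf{129} (2007), 1087--1104.

\end{thebibliography}
\end{document}
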